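# Meromorphic Functions on Smooth Formal Embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex projective variety of dimension $d$, and let $X\subset\mathfrak X$ be a smooth formal embedding with ample normal bundle $N$ of rank $r\ge2$. The formal scheme $\mathfrak X$ need not be algebraizable, and all its meromorphic functions may be constant. We give conditions on $X$ and $N$ alone which force the field of meromorphic functions to have the maximal transcendence degree $d+r$.

It suffices that $d\ge3$ and that the $\mathbb Q$-twist $N\otimes(\det N)^{-1/(r+1)}$ be ample. The constant $1/(r+1)$ is optimal. Any fixed positive constant will do once $d$ is large. No constant is needed in large dimension if $X$ has Picard number one, $N$ is semistable and $\omega_X\not\equiv\det N$. Finally, if the curvature of $N$ is strictly $2$-pinched, then $d>r$ suffices. These results settle cases of the formal version of a question of Falla Luza, Loray and Pereira.

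## 0. Introduction

A variety $X$ can be thickened in many ways. Yekutieli [Ye] introduced *smooth formal embeddings* $X\subset\mathfrak X$ as a flexible substitute for embeddings in smooth varieties, and noted that in general they are not algebraizable. When $X$ is projective, a basic measure of this failure is the field $K(\mathfrak X)$ of formal meromorphic functions. Suppose $X$ is smooth of dimension $d$ and the normal bundle $N$ is ample of rank $r$. Hartshorne [Ha] proved that $\operatorname{tr.deg}K(\mathfrak X)\le d+r$. We call $\mathfrak X$ *Moishezon* if equality holds. Every algebraizable embedding with ample normal bundle is Moishezon.

The problem is to produce functions when no ambient variety is given. In codimension one there is the line bundle $\mathcal O(X)$ to work with, and Rossi [Ro] showed that an analytic neighborhood is algebraic as soon as $d\ge2$. The study of higher codimension goes back to Griffiths [Gr], who considered normal bundles of sufficiently positive curvature. Falla Luza, Loray and Pereira [FLP] constructed neighborhoods with ample normal bundle and no nonconstant meromorphic functions whenever $d\le r$. They asked whether $d>r$ always forces maximal transcendence degree ([FLP], Question 1.1).

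We prove four existence theorems. None of them assumes that $X$ moves in $\mathfrak X$, or that $\mathfrak X$ retracts onto $X$. Let $\varepsilon(N)$ be the supremum of the numbers $t$ for which $N\otimes(\det N)^{-t}$ is ample, so that $0<\varepsilon(N)\le1/r$. Then every smooth formal embedding with normal bundle $N$ is Moishezon in each of the following cases.

1. $d\ge3$ and $\varepsilon(N)>1/(r+1)$ (Theorem 3.1). This includes all bundles $E\otimes\det E$ with $E$ ample.
2. $d\ge2+2(r+2)\varepsilon^{-1}\log(4/\varepsilon)$, where $\varepsilon=\varepsilon(N)$ (Theorem 4.2).
3. $X$ has Picard number one, $N$ is semistable, $\omega_X\not\equiv\det N$, and $d$ exceeds a bound depending only on $r$ (Theorem 4.4).
4. $d>r$, and the curvature of $N$ lies between $\omega$ and $\kappa\omega$ for a Kähler form $\omega$ of rational class and some $\kappa<2$ (Corollary 5.2).

The examples of [FLP] include embeddings with $\varepsilon(N)=1/(r+1)$, and embeddings with $\kappa=2$ and $d=r$ (Example 1.5). So they lie exactly on the boundary of cases 1 and 4.

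We do not settle the question of [FLP] for an arbitrary ample bundle. Moreover our functions are formal, and we do not treat their convergence on an analytic germ (see Problem 5.4).

The method is to extend an ample line bundle from $X$ to $\mathfrak X$, and to count its sections against the obstructions met on successive infinitesimal neighborhoods. Counting sections against obstructions is the principle behind Demailly's Morse inequalities [De1] and their algebraic form due to Siu [Si]. Marinescu [Ma] used Morse inequalities to obtain an existence criterion for sections of a given line bundle on a $q$-concave manifold. Here the count takes place on $X$ and depends only on $N$. In case 3 we also need a vanishing theorem for symmetric powers of $N^\vee$, which we deduce from Bogomolov's inequality.

Sections 1 and 2 contain the counting argument and the estimates it uses. The theorems are proved in Sections 3 to 5.

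## 1. Formal Meromorphic Functions

Throughout, $X$ is a connected smooth complex projective variety of dimension $d\ge2$. A smooth formal embedding is a bijective closed immersion $X\subset\mathfrak X$ into a noetherian formal scheme that is formally smooth over $\mathbb C$ ([Ye], Section 2). Let $\mathcal I$ be the ideal of $X$ and $N:=(\mathcal I/\mathcal I^2)^\vee$. We assume that $N$ is ample of rank $r\ge2$, and we put $n:=d+r$.

Locally $\mathcal O_{\mathfrak X}\cong\mathcal O_X[[y_1,\dots,y_r]]$. Hence
$$\mathcal I^k/\mathcal I^{k+1}\cong S_k:=\operatorname{Sym}^kN^\vee,$$
a bundle of rank $r_k:=\binom{k+r-1}{r-1}$.

The global sections of the sheaf of total fractions of $\mathcal O_{\mathfrak X}$ form a field $K(\mathfrak X)$ [HM]. Its transcendence degree is at most $n$, and it is finitely generated if equality holds ([Ha], Theorem 6.7 and Corollary 6.8).

Write $H:=\det N$, and use the same letter for its class and its pullbacks. Projective bundles parametrize rank one quotients. Let $\xi$ and $\eta$ be the tautological classes on
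$$\Lambda:=\mathbb P(N),\qquad P:=\mathbb P(N^\vee)$$
respectively. The class $\zeta:=\eta+H$ is ample on $P$, because $N^\vee\otimes H\cong\bigwedge^{r-1}N$ is ample. For $k\ge0$ and a line bundle $M$ on $X$ we have
$$H^i(X,S_k\otimes M)=H^i(P,\mathcal O(k)\otimes M).$$

**Definition 1.1.** The embedding $\mathfrak X$ is *Moishezon* if $\operatorname{tr.deg}K(\mathfrak X)=n$. The *ampleness ratio* of $N$ is
$$\varepsilon(N):=\sup\{t\mid \xi-tH\text{ is ample on }\Lambda\}.$$

The next lemma is a form of Griffiths' vanishing theorem (cf. [La], Section 7.3).

**Lemma 1.2.** *Let $Y\subset X$ be a smooth closed subvariety, $M$ a line bundle on $Y$, and $k\ge0$. If $(k+r)\xi-H-c_1(M)$ is ample on $\Lambda|_Y$, then $H^i(Y,S_k\otimes M)=0$ for $i<\dim Y$. In particular this holds if $M\equiv mH$ and $m+1<\varepsilon(N)(k+r)$.*

*Proof.* By Serre duality the group is dual to
$$H^{\dim Y-i}\bigl(Y,\ \omega_Y\otimes\operatorname{Sym}^kN\otimes M^{-1}\bigr)=H^{\dim Y-i}\bigl(\Lambda|_Y,\ \omega_{\Lambda|_Y}\otimes\mathcal O(k+r)\otimes H^{-1}\otimes M^{-1}\bigr).$$
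Now apply Kodaira vanishing. ∎

**Lemma 1.3.** *If $H^2(X,S_k)=0$ for all $k\ge1$, then every line bundle on $X$ extends to $\mathfrak X$.*

*Proof.* For $k\ge1$ there is an exact sequence
$$0\to S_k\to(\mathcal O_{\mathfrak X}/\mathcal I^{k+1})^\times\to(\mathcal O_{\mathfrak X}/\mathcal I^{k})^\times\to1 .$$
So the line bundle extends successively to all infinitesimal neighborhoods. Take the inverse limit. ∎

For a coherent sheaf $F$ on a projective scheme put $\varphi(F):=h^0(F)-h^1(F)$. If $0\to F'\to F\to F''\to0$ is exact, the long exact sequence gives
$$\varphi(F)\ge\varphi(F')+\varphi(F'').$$

**Proposition 1.4.** *Let $\mathcal L$ be a line bundle on $\mathfrak X$ with $L:=\mathcal L|_X$ ample. Then for $m\ge1$*
$$h^0(\mathfrak X,\mathcal L^m)\ \ge\ \sum_{k\ge0}\varphi(S_k\otimes L^m),$$
*and the sum is finite. If the sum is at least $cm^n$ for some $c>0$ and all large $m$, then $\mathfrak X$ is Moishezon.*

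*Proof.* Step 1. By Lemma 1.2 there is a constant $C_0$ such that $H^0$ and $H^1$ of $S_k\otimes L^m$ vanish for $k\ge C_0m$. Hence for $l\ge C_0m$,
$$h^0(\mathfrak X,\mathcal L^m)=h^0(\mathcal L^m/\mathcal I^l\mathcal L^m)\ge\varphi(\mathcal L^m/\mathcal I^l\mathcal L^m)\ge\sum_{k<l}\varphi(S_k\otimes L^m).$$

Step 2. Fix a closed point $x$ and trivialize $\mathcal L$ near it. Write
$$\widehat{\mathcal O}_{\mathfrak X,x}=\mathbb C[[z_1,\dots,z_d,y_1,\dots,y_r]],\qquad \mathcal I=(y).$$
Order the monomials $z^\alpha y^\beta$ first by $|\beta|$, then by $|\alpha|$, then lexicographically. The exponent of the least monomial defines a valuation $\nu$ with values in $\mathbb Z^n$.

Let $s\ne0$ be a section of $\mathcal L^m$. Its $\mathcal I$-adic initial form is a nonzero section of $S_k\otimes L^m$ for some $k<C_0m$. Thus $s$ has nonzero germ at $x$, and $\nu(s)=(\alpha,\beta)$ has $|\beta|=k$. The number $|\alpha|$ is the order of vanishing of the initial form at $x$. Embed $N^\vee$ in a sum of copies of an ample line bundle $A$. Then $|\alpha|$ is at most the multiplicity at $x$ of a divisor in $|A^k\otimes L^m|$, which is $O(m)$.

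So $\nu$ takes exactly $h^0(\mathfrak X,\mathcal L^m)$ values on the nonzero sections of $\mathcal L^m$, and they lie in a box of side $O(m)$. If there are at least $cm^n$ of them and $m$ is large, they do not lie in an affine hyperplane. Hence there are $n$ ratios of sections whose values are linearly independent. These ratios are algebraically independent elements of $K(\mathfrak X)$. ∎

**Example 1.5.** This is a special case of the construction in [FLP], Section 3. Let $d\le r$ and $V=\mathbb C^{d+r+2}$. Let $A$ be a diagonal operator on $V$ whose eigenvalues are linearly independent over $\mathbb Q$. Put $w=(1,\dots,1)$, and let $W$ be the span of $w,A^2w,\dots,A^{2d}w$.

The map $A:W\to V/W$ is injective. So the vector field defined by $A$ on the space of lines in $V$ is nowhere tangent to the subspace $X\cong\mathbb P^d$ of lines in $W$. Let $\mathfrak X$ be the completion along $X$ of the local leaf space. By [FLP], $K(\mathfrak X)$ is the field of rational first integrals of the vector field. The flow is Zariski dense in the diagonal torus, so $K(\mathfrak X)=\mathbb C$.

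The normal bundle is
$$N=\operatorname{Coker}\bigl(\mathcal O\to\mathcal O(1)\otimes V/W\bigr)\cong T_{\mathbb P^d}\oplus\mathcal O(1)^{\oplus(r-d)} .$$
Here $H=\mathcal O(r+1)$, and $N(-1)$ is nef but not ample. Therefore $\varepsilon(N)=1/(r+1)$.

## 2. Restriction to a Flag of Hyperplane Sections

In this section we estimate the terms of the sum in Proposition 1.4 by cutting $X$ down to a curve.

Choose $a\ge1$ with $H^a$ very ample, and a flag of smooth connected subvarieties
$$X=Y_d\supset Y_{d-1}\supset\dots\supset Y_1=C,\qquad Y_{j-1}\in\bigl|H^a|_{Y_j}\bigr| .$$
Put $e_j:=H^j\cdot Y_j=a^{d-j}H^d$. Let $T$ be a numerically trivial line bundle on $X$. For $k\ge0$ and $m\in\mathbb Z$ write
$$h^i_j(k,m):=h^i(Y_j,S_k\otimes H^m\otimes T),\qquad\varphi_j:=h^0_j-h^1_j .$$
All the estimates of Lemma 2.4 are independent of $T$.

For $j\ge2$ the restriction sequence of $Y_{j-1}\subset Y_j$ gives
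$$\varphi_j(k,m)\ge\varphi_j(k,m-a)+\varphi_{j-1}(k,m),\tag{2.1}$$
$$h^i_j(k,m)\le h^i_j(k,m-a)+h^i_{j-1}(k,m),\tag{2.2}$$
$$h^1_j(k,m-a)\le h^1_j(k,m)+h^0_{j-1}(k,m).\tag{2.3}$$
Iterating (2.1) or (2.2) through $s$ members of the flag produces a sum $\sum_{l}\binom{l+s-1}{s-1}g(m-la)$. For a polynomial $g$ and a cutoff $m-la>m_0$, this sum equals
$$a^{-s}\int_{m_0}^m\frac{(m-u)^{s-1}}{(s-1)!}\,g(u)\,du$$
up to terms of lower degree.

**Lemma 2.4.**

1. *There is a constant $c_0$ such that $h^1_j(k,m)=0$ for all $j$ and all $m\ge k+c_0$.*
2. *Suppose $\mu\ge0$ and $\xi-\mu H$ is nef on $\Lambda|_C$. Then $h^0_j(k,m)=0$ for $m<\mu k$, and for $m\ge\mu k$*
$$h^0_j(k,m)\le r_ke_j\frac{(m-\mu k)^j}{j!}+O\bigl(r_k(k+m+1)^{j-1}\bigr).$$
3. *Let $\tau\ge0$ and $m_0=m_0(k)=\tau k+O(1)$. Suppose $\varphi_j(k,m)\ge0$ for all $j\ge2$ and $m_0-a<m\le m_0$. Then for $m>m_0$*
$$\varphi_d(k,m)\ge\frac{r_kH^d}{d!}\Bigl[(m-\tau k)^d-d\Bigl(\frac1r-\tau\Bigr)k\,(m-\tau k)^{d-1}\Bigr]-O\bigl(r_k(k+|m|+1)^{d-1}\bigr).$$

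*Proof.* 1. On $P|_{Y_j}$ the class $k\eta+mH$ minus the canonical class equals
$$(k+r)\zeta+(m-k-r+1)H-K_{Y_j}.$$
This is ample once $m-k$ is large. Apply Kodaira vanishing.

2. All Harder–Narasimhan slopes of $(S_k\otimes H^m\otimes T)|_C$ are at most $(m-\mu k)e_1$. So this bundle has no sections if $m<\mu k$, and it has at most $r_k((m-\mu k)e_1+1)$ independent sections otherwise. Since $h^0_j(k,m)=0$ for $m\ll0$, we can iterate (2.2).

3. By (2.1) and induction on the dimension,
$$\varphi_d(k,m)\ge\sum_{l\ge0,\ m-la>m_0}\binom{l+d-2}{d-2}\,\varphi_1(k,m-la).$$
Riemann–Roch gives $\varphi_1(k,u)=r_k\bigl((u-k/r)e_1+1-g(C)\bigr)$. It remains to note that
$$\int_{\tau k}^m\frac{(m-u)^{d-2}}{(d-2)!}\Bigl(u-\frac kr\Bigr)du=\frac{(m-\tau k)^d}{d!}-\Bigl(\frac1r-\tau\Bigr)k\,\frac{(m-\tau k)^{d-1}}{(d-1)!}.\qquad∎$$

We shall sum these estimates over $k=O(m)$. The error terms then contribute $O(m^{n-1})$. Each term of the sum in Proposition 1.4 is itself $O(m^{n-1})$, since $\dim P=n-1$. Thus a bounded number of values of $k$ can always be ignored. We write $B$ for Euler's beta function, so that $B(r,d+1)=(r-1)!\,d!/n!$.

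## 3. The Threshold $1/(r+1)$

**Theorem 3.1.** *Suppose $d\ge3$ and $\varepsilon(N)>1/(r+1)$. Then every smooth formal embedding $X\subset\mathfrak X$ with normal bundle $N$ is Moishezon. More precisely, $\det N$ extends to a line bundle $\mathcal L$ on $\mathfrak X$, and with $\varepsilon=\varepsilon(N)$,*
$$\liminf_{m\to\infty}\frac{h^0(\mathfrak X,\mathcal L^m)}{m^n/n!}\ \ge\ \frac{H^d}{\varepsilon^{r}}\Bigl(r+1-\frac1\varepsilon\Bigr)>0 .$$

*Proof.* For $k\ge1$ we have $\varepsilon(k+r)>1$. Since $d\ge3$, Lemma 1.2 gives $H^2(X,S_k)=0$. By Lemma 1.3, $H$ extends to a line bundle $\mathcal L$.

Lemma 1.2 also shows that $h^0_j(k,m)=h^1_j(k,m)=0$ for $j\ge2$ and $m\le\varepsilon k-1$. So part 3 of Lemma 2.4 applies with $\tau=\varepsilon$. Put $x=k/m$ and use $r_k=k^{r-1}/(r-1)!+O(k^{r-2})$. We obtain
$$\sum_k\varphi_d(k,m)\ge\frac{m^nH^d}{(r-1)!\,d!}\int_0^{1/\varepsilon}x^{r-1}\Bigl[(1-\varepsilon x)^d-d\Bigl(\frac1r-\varepsilon\Bigr)x(1-\varepsilon x)^{d-1}\Bigr]dx-O(m^{n-1}).$$
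Because $d\,B(r+1,d)=r\,B(r,d+1)$, the integral equals
$$\varepsilon^{-r}B(r,d+1)\Bigl[1-\frac r\varepsilon\Bigl(\frac1r-\varepsilon\Bigr)\Bigr]=\varepsilon^{-r}B(r,d+1)\Bigl(r+1-\frac1\varepsilon\Bigr).$$
Now apply Proposition 1.4. ∎

**Corollary 3.2.** *Suppose $d\ge3$ and $E$ is an ample vector bundle on $X$. Then every smooth formal embedding with normal bundle $E\otimes\det E$ is Moishezon.*

*Proof.* Here $H=(\det E)^{r+1}$. So $\xi-H/(r+1)$ is the tautological class of $E$, which is ample. ∎

**Remark 3.3.** By Example 1.5 the theorem fails for $\varepsilon(N)=1/(r+1)$ whenever $3\le d\le r$. For a linear subspace $\mathbb P^d\subset\mathbb P^n$ the lower bound equals $r^n$, which is the exact value.

## 4. Embeddings of Large Dimension

When $\varepsilon(N)$ is small, Theorem 3.1 gives nothing. However, the sections counted in Proposition 1.4 come mostly from orders $k$ of size about $m/d$, whereas the obstructions occur only for $k\ge m-O(1)$. In large dimension this makes the obstructions exponentially rare, provided they stop at a controlled order.

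**Proposition 4.1.** *Suppose $\mathfrak X$ carries a line bundle whose restriction to $X$ is numerically a positive multiple of $H$. Let $j\ge2$ and $0<\delta<1$. Assume that, for every numerically trivial $T$,*
$$h^0_j(k,m)=h^1_j(k,m)=0\quad\text{whenever }k\ge1\text{ and }m\le\delta k-1 .$$
*If $d\ge j+2(r+j)\delta^{-1}\log(4/\delta)$, then $\mathfrak X$ is Moishezon.*

*Proof.* Suitable powers of the given line bundle restrict to $H^m\otimes T$, with $m$ running through the multiples of a fixed integer. By Proposition 1.4 it suffices to bound $\sum_k\varphi_d(k,m)$ from below.

Step 1. Consider the range $k\le m$. By part 1 of Lemma 2.4 we may apply part 3 with $\tau=1$ and $m_0=k+c_0+a$. The bracket there is at least $(m-k)^d$. So this range contributes at least
$$\frac{m^nH^d}{n!}-O(m^{n-1}).$$

Step 2. Suppose $u\le k$. Iterate (2.3) from $u$ up to $k+c_0$, where $h^1_j$ vanishes. Part 2 of Lemma 2.4, with $\mu=0$, then gives
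$$h^1_j(k,u)\le r_ke_j\frac{k^j}{j!}+O(r_kk^{j-1}).$$

Step 3. Consider the range $k>m$. For $i\ge2$ and fixed $k$, the number $h^1_i(k,u)$ vanishes when $u\ll0$. So we can iterate (2.2) from $Y_j$ up to $X$. The hypothesis shows that $h^1_d(k,m)=0$ for $m\le\delta k-1$. For $m<k\le m/\delta$, Step 2 gives
$$h^1_d(k,m)\le\frac{r_kH^d}{d!}\binom dj\,k^j(m-\delta k)^{d-j}+O(m^{n-2}).$$
Put $s=\delta k/m$. Up to $O(m^{n-1})$, the sum of these terms is at most
$$\frac{m^nH^d}{(r-1)!\,d!}\binom dj\,\delta^{-r-j}\int_\delta^1s^{r+j-1}(1-s)^{d-j}\,ds .$$
For $s\ge\delta$ we have $1-s\le(1-\delta/2)(1-s/2)$. Hence the integral is at most
$$(1-\delta/2)^{d-j}\,2^{r+j}\,B(r+j,\,d-j+1).$$
Thus the range $k>m$ subtracts at most
$$\frac{m^nH^d}{n!}\binom{r+j-1}{j}\Bigl(\frac2\delta\Bigr)^{r+j}e^{-\delta(d-j)/2}+O(m^{n-1}).$$
The binomial coefficient is less than $2^{r+j}$. By the assumption on $d$, the factor multiplying $m^nH^d/n!$ is therefore less than $1$. Comparing with Step 1 finishes the proof. ∎

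**Theorem 4.2.** *Let $\varepsilon=\varepsilon(N)$, and suppose*
$$d\ge2+\frac{2(r+2)}{\varepsilon}\log\frac4\varepsilon .$$
*Then every smooth formal embedding $X\subset\mathfrak X$ with normal bundle $N$ is Moishezon.*

*Proof.* First we show that $H^2(X,S_k)=0$ for all $k\ge1$. If $k+r>1/\varepsilon$ this is Lemma 1.2. Otherwise $k(r-1)<r/\varepsilon<d-2$.

Le Potier's theorem says that $H^q(X,\omega_X\otimes\bigwedge^bF)=0$ for $F$ ample, $b\ge1$ and $q>\operatorname{rank}F-b$ ([La], Theorem 7.3.5). Following [EL], take $F=N^{\oplus k}$ and $b=k$. Then $\operatorname{Sym}^kN$ is a direct summand of $\bigwedge^kF$. So $H^{d-2}(X,\omega_X\otimes\operatorname{Sym}^kN)=0$, and Serre duality proves the claim.

By Lemma 1.3, $H$ extends to $\mathfrak X$. By Lemma 1.2, Proposition 4.1 applies with $j=2$ and $\delta=\varepsilon$. ∎

The ratio $\varepsilon(N)$ is small as soon as $N$ is barely positive on a single curve. We now show that for Picard number one such curves do no harm. The tool is the following lemma. Its proof is Mumford's well known deduction of a vanishing theorem from Bogomolov's inequality (cf. [Re], [Mi]).

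**Lemma 4.3.** *Let $V$ be a smooth projective variety of dimension $e\ge2$ with an ample class $A$. For divisor classes write $(D,D'):=D\cdot D'\cdot A^{e-2}$. Let $D$ be a divisor such that $(D,D)>0$, $(D,A)>0$, and $(D,Z)\ge0$ for every effective divisor $Z$. Then $H^1(V,\mathcal O(-D))=0$.*

*Proof.* Suppose $0\to\mathcal O\to E\to\mathcal O(D)\to0$ is a nonsplit extension. Then $(c_1(E)^2-4c_2(E))A^{e-2}>0$. By Bogomolov's inequality ([HL], Theorem 7.3.1), $E$ has a saturated invertible subsheaf $M$ with $(2M-D,A)>0$. Since $c_2(E)=0$, we have $(M,D-M)\le0$.

As $(M,A)>0$, the map $M\to\mathcal O(D)$ is nonzero. So $M=D-Z$ with $Z$ effective, and $Z\ne0$ because the extension does not split. Thus
$$(D,Z)\le(Z,Z).$$
It follows that $(D-2Z,D-2Z)\ge(D,D)>0$. Both $D$ and $D-2Z$ therefore lie in the positive cone, so $(D,D)>2(D,Z)$.

The Hodge index theorem gives $(D,D)(Z,Z)\le(D,Z)^2$. If $(D,Z)>0$, we get $(D,D)\le(D,Z)$, a contradiction. If $(D,Z)=0$, then $(Z,Z)\ge0$ forces $Z\equiv0$, which is impossible. ∎

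**Theorem 4.4.** *For every $r$ there is an integer $d_0(r)$ with the following property. Suppose $X$ has Picard number one and dimension $d\ge d_0(r)$. Let $N$ be a slope semistable ample bundle of rank $r$ with $\det N\not\equiv\omega_X$. Then every smooth formal embedding $X\subset\mathfrak X$ with normal bundle $N$ is Moishezon.*

*Proof.* Step 1. The line bundle $\widehat\Omega^n_{\mathfrak X}$ restricts to $\omega_X\otimes H^{-1}$, which is numerically a nonzero multiple of $H$. So this line bundle or its inverse is as required in Proposition 4.1.

By Flenner's theorem ([HL], Theorem 7.1.1) we can choose the flag so that $N|_C$ is semistable. Then part 2 of Lemma 2.4 holds with $\mu=1/r$.

Step 2. For $0\le w\le d$ define
$$p_w:=\frac{\zeta^{r-1+w}\cdot H^{d-w}}{H^d}.$$
These numbers are positive, and $p_0=1$. By the Khovanskii–Teissier inequalities ([La], Section 1.6) the ratios $\rho_w:=p_{w+1}/p_w$ are nonincreasing.

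Since $\zeta$ is ample, for $T$ trivial we have
$$h^0_w(k,k)\sim\frac{p_we_w\,k^{w+r-1}}{(w+r-1)!}.$$
Comparing this with Lemma 2.4 gives
$$p_w\le\binom{w+r-1}{w}\Bigl(1-\frac1r\Bigr)^w .$$
Now $\rho_w^{\,w+1}\le p_{w+1}$. So there is $w_0\ge1$, depending only on $r$, such that $\rho_w\le1-1/(2r)$ for $w\ge w_0$.

Put $j_0:=w_0+16r^2+2$, and assume $d\ge j_0$. By the pigeonhole principle there is $w$ with $w_0\le w\le j_0-2$ and
$$\rho_w-\rho_{w+1}<\frac1{16r^2}.$$
Put $j:=w+2$ and $\delta:=1/(4r)$.

Step 3. We claim that $h^1_j(k,m)=0$ for $k\ge1$ and $m\le\delta k$. Apply Lemma 4.3 to $V=P|_{Y_j}$ and $A=\zeta$. We have
$$(H,H)=e_jp_w,\qquad(H,\zeta)=e_jp_{w+1},\qquad(\zeta,\zeta)=e_jp_{w+2}.$$
The group in question is $H^1(V,\mathcal O(-D))$, where $D\equiv k(bH-\zeta)$ and $b=1-m/k$. Note that $b-\rho_w\ge1/(4r)$. Therefore
$$(D,D)=k^2e_jp_w\bigl[(b-\rho_w)^2-\rho_w(\rho_w-\rho_{w+1})\bigr]>0,$$
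$$(D,\zeta)=k\,e_jp_{w+1}(b-\rho_{w+1})>0 .$$

Since $j\ge3$, the Lefschetz theorem shows that $Y_j$ has Picard number one. So every effective divisor on $V$ has class $Z\equiv\alpha\zeta+\beta H$, and restriction to a general fiber shows that $\alpha\ge0$. Hence
$$(Z,\zeta)=e_jp_{w+1}(\alpha\rho_{w+1}+\beta)\le e_jp_{w+1}(\alpha\rho_w+\beta)=\rho_w\,(Z,H).$$
As $H$ is nef, $(Z,H)\ge0$. It follows that $(D,Z)\ge k(b-\rho_w)(Z,H)\ge0$. This proves the claim.

Step 4. In the same range $h^0_j(k,m)=0$, by Step 1. So Proposition 4.1 applies as soon as
$$d\ge j_0+8r(r+j_0)\log(16r).\qquad∎$$

**Remark 4.5.** One can take $w_0=O(r^2\log r)$, which gives $d_0(r)=O(r^3\log^2r)$. The condition $\det N\not\equiv\omega_X$ is used only to obtain a line bundle on $\mathfrak X$. It holds automatically if $X$ is Fano or $\omega_X\equiv0$.

## 5. Pinched Normal Bundles

In this section we reach the exact range $d>r$ of the question in [FLP], under a curvature hypothesis.

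Give $N$ a Hermitian metric, and let $\Theta$ be $i/2\pi$ times its curvature. A nonzero vector $v\in N_x$ determines the real $(1,1)$-form $\Theta(v):=\langle\Theta v,v\rangle/|v|^2$ at $x$. We say that $N$ is *$\kappa$-pinched* if, for some metric and some Kähler form $\omega$ of rational class,
$$\omega\le\Theta(v)\le\kappa\,\omega\quad\text{for all }v\neq 0 .$$

**Theorem 5.1.** *Suppose $N$ is $\kappa$-pinched, and that*
$$d>(\kappa-1)r\qquad\text{and}\qquad d>(\kappa-1)(r-1)+2 .$$
*Then every smooth formal embedding $X\subset\mathfrak X$ with normal bundle $N$ is Moishezon.*

*Proof.* Increasing $\kappa$ slightly, we may assume $\kappa>1$. A point of $P$ is a line $[v]$ in a fiber of $N$. Let
$$\kappa\ge\lambda_1\ge\dots\ge\lambda_d\ge1$$
be the eigenvalues of $\Theta(v)$ with respect to $\omega$. The induced Chern form $\gamma$ of $\mathcal O_P(1)$ is the direct sum of the Fubini–Study form $\omega_{FS}$ on the vertical space and of $-\Theta(v)$ on the horizontal space.

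Step 1. Choose $M>\kappa$ with $d-2>(M-1)(r-1)$. Then $M\omega+\gamma$ is a Kähler form on $P$. With respect to it, $\gamma$ has the eigenvalue $1$ with multiplicity $r-1$, together with the $d$ eigenvalues
$$-\frac{\lambda_i}{M-\lambda_i}\le-\frac1{M-1}.$$

Consider the Bochner–Kodaira–Nakano identity for $(0,2)$-forms with values in $\mathcal O(k)$, where $k\ge1$ ([De2], Chapter VII). Up to a positive factor, the eigenvalues of its curvature term are the negatives of the sums of all but two eigenvalues of $\gamma$. Each of them is at least
$$\frac{d-2}{M-1}-(r-1)>0 .$$
Hence $H^2(X,S_k)=0$. By Lemma 1.3, a line bundle whose class is a positive multiple of $[\omega]$ extends to $\mathfrak X$.

Step 2. Let $x>0$ be rational. The form $\omega+x\gamma$ has at most one negative eigenvalue exactly where $x\lambda_2\le1$. Demailly's inequality [De1] bounds $h^0-h^1$ from below by the integral of the top power of the Chern form over this locus. So for large divisible $m$, a line bundle $F$ on $P$ of class $m([\omega]+x\eta)$, formed from $\mathcal O(1)$ and the line bundle of Step 1, satisfies
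$$\varphi(F)\ge\frac{m^{n-1}x^{r-1}}{(r-1)!\,d!}\int_{\{x\lambda_2<1\}}\prod_{i=1}^d(1-x\lambda_i)\ \omega^d\wedge\omega_{FS}^{r-1}-o(m^{n-1}).$$

Only orders $k=O(m)$ occur in Proposition 1.4. In this range, changing $k$ and $m$ by at most $\theta m$ changes $h^0$ and $h^1$ by $O(\theta m^{n-1})$. To see this, write the two generating line bundles as differences of very ample divisors and use the restriction sequences. We may therefore approximate by finitely many rational values of $x$. The sum in Proposition 1.4 is then at least
$$\frac{m^n}{(r-1)!\,d!}\int_PJ\ \omega^d\wedge\omega_{FS}^{r-1}-o(m^n),\qquad J:=\int_0^{1/\lambda_2}x^{r-1}\prod_{i=1}^d(1-x\lambda_i)\,dx .$$

Step 3. We show that $J>0$ at every point of $P$. For $0\le x<1$ put
$$q(x):=\prod_{i=2}^d\frac{\max(1-x\lambda_i,0)}{1-x}.$$
This function is continuous and nonincreasing, and $q(0)=1$. Since $\lambda_1\le\kappa$,
$$J\ge\int_0^1x^{r-1}(1-x)^{d-1}(1-\kappa x)\,q(x)\,dx .$$
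If $q(1/\kappa)=0$, the integrand is nonnegative and is positive for small $x>0$. Otherwise we use the inequality $(1-\kappa x)(q(x)-q(1/\kappa))\ge0$, which gives
$$J\ge q(1/\kappa)\,B(r,d)\Bigl(1-\frac{\kappa r}{r+d}\Bigr).$$
This is positive because $d>(\kappa-1)r$. Proposition 1.4 completes the proof. ∎

**Corollary 5.2.** *Suppose either that $N$ is $\kappa$-pinched with $\kappa<2$ and $d>r$, or that $N$ is $2$-pinched and $d\ge r+2$. Then every smooth formal embedding with normal bundle $N$ is Moishezon.*

**Remark 5.3.** With its standard metric, the normal bundle of Example 1.5 is $2$-pinched. So the inequality $d>(\kappa-1)r$ in Theorem 5.1 cannot be weakened to $d\ge(\kappa-1)r$ in Steps 2 and 3. Indeed, for $N=T_{\mathbb P^r}$ the eigenvalues are $(2,1,\dots,1)$, and $J$ vanishes identically.

**Problem 5.4.** Is every smooth formal embedding with ample normal bundle and $d>r$ Moishezon? In the cases treated here, is $\mathfrak X$ the completion of a smooth algebraic space along $X$? If $\mathfrak X$ comes from a complex manifold, do the functions constructed here converge? The last question is raised for all ample normal bundles in [FLP], Section 2.
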